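\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ad}{\operatorname{ad}}
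\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{\'Etale paths and integrality of $p$-adic iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper scheme over the Witt vectors of a finite field, with a normal crossings divisor. We compute the denominators of the iterated Coleman integrals on $X$ from the pro-$p$ fundamental group of the special fibre, and obtain a necessary and sufficient condition for integrality. It always holds in $p$-rank zero. In $p$-rank one it says that the difference of the end points has order prime to $p$. On a curve of larger $p$-rank this is no longer enough, and over $\F_q$ a residue disc is joined to only $O(\sqrt q)$ others by an integral path.
\end{abstract}

\maketitle

\section*{Introduction}

Coleman's iterated integrals \cite{C,CdS} are the matrix coefficients of one isomorphism $\gamma_{y,x}$ between the fibres of unipotent connections at two points $x$ and $y$. This is the Frobenius invariant path of Besser \cite{B} and Vologodsky \cite{V}. Its construction inverts an operator of the form $1-\text{Frobenius}$ at every step of the unipotent filtration. One therefore has to expect denominators, even when the variety, the points and the connection are defined over the Witt vectors $W$.

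Chatzistamatiou showed that in two cases there are none \cite[Theorem~4.3]{Ch}. He considers connections on a curve $X$ with logarithmic poles along an \'etale divisor $D$. Either $X$ is the projective line, or $X$ is an elliptic curve and the difference $y_0-x_0$ of the reduced points has order prime to $p$. For the projective line he also proves a divisibility by divided powers of $p$. The resulting bound for $p$-adic multiple zeta values is also due to Akagi, Hirose and Yasuda \cite{A}. We know of no earlier integrality theorem of this kind in higher genus. In the $\ell$-adic setting, upper bounds for the denominators of Galois eigenvectors in completed group rings are due to Litt \cite{L} and to Kadets and Litt \cite{KL}.

In this paper $X$ is smooth and proper over $W$, of any dimension, and $D$ has normal crossings. Our main tool is an integral parallel transport for unipotent connections along the pro-$p$ \'etale paths of the proper special fibre $X_0$. It exists because, modulo any power of $p$, a unipotent connection is trivialized by Frobenius pullbacks and an \'etale $p$-cover (Proposition~\ref{trivialization}). Esnault and Shiho use Frobenius in a similar way on simply connected varieties \cite{ES}, and the idea of defining transport by trivializing modulo $p^m$ on covers is that of Deninger and Werner \cite{DW}. Section~\ref{s-torsors} contains the group theory, and the transport is constructed in Sections~\ref{s-connections} and~\ref{s-transport}. The end points may have good reduction or be tangential. Remark~\ref{bad} explains why the remaining points considered in \cite{Ch} have to be left out.

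The main results are in Section~\ref{s-main}. Let $P$ be the space of pro-$p$ \'etale paths from $x_0$ to $y_0$, where two paths are identified if they agree on all unipotent $\Q_p$-local systems. (On a curve nothing gets identified.) Over any perfect field, the integral Frobenius invariant transformations from $x$ to $y$ are exactly the Galois invariant $\Z_p$-valued measures on $P$ (Theorem~\ref{thm-measures}). Over a finite field, this gives the exact denominator $p^{\delta_n}$ of $\gamma_{y,x}$ at every level $n$ of unipotence, and it shows that \emph{$\gamma_{y,x}$ is integral if and only if $P$ has a Galois fixed point} (Theorem~\ref{thm-main}). If the Albanese variety of $X_0$ has $p$-rank zero, then $\gamma_{y,x}$ is always integral. If it has $p$-rank one, and $p^a$ exactly divides the order of $y_0-x_0$, then $\gamma_{y,x}$ is integral for $a=0$, while $\delta_n=an+v_p(n!)$ for $a>0$. In particular, Chatzistamatiou's hypothesis for elliptic curves is necessary.

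In Section~\ref{s-forms} we extend the divided power estimate from the projective line to every $X$. Section~\ref{s-curves} treats curves. There $\gamma_{y,x}$ is integral if and only if, on every \'etale $p$-cover, $x_0$ and $y_0$ have preimages whose difference has order prime to $p$ (Theorem~\ref{thm-covers}). In $p$-rank at least two this is rare: for fixed $x_0$ it holds for only $o(q^{n/2})$ points $y_0\in X(\F_{q^n})$ (Theorem~\ref{thm-rare}). Nor is it implied by integrality up to any fixed level (Corollary~\ref{cor-level}). We have not been able to decide whether, on an ordinary curve of genus at least two, it forces $x_0=y_0$.

\section{Polynomial functions on pro-$p$ torsors}\label{s-torsors}

\subsection{}\label{torsors}
Let $\tilde G$ be a finitely generated pro-$p$ group and $\tilde P$ a right $\tilde G$-torsor. Let a profinite group $\Gamma$ act continuously and compatibly on both. With $I\subset\Z_p[[\tilde G]]$ the augmentation ideal, set
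$$
\Lambda_n=\bigl(\Z_p[[\tilde G]]/I^{n+1}\bigr)/\text{torsion},\qquad
M_n=\bigl(\Z_p[[\tilde P]]/\Z_p[[\tilde P]]I^{n+1}\bigr)/\text{torsion}.
$$
These are free $\Z_p$-modules of finite rank, and every $c\in\tilde P$ is a basis of the right $\Lambda_n$-module $M_n$. We call the augmentation $M_n\to\Z_p$ the \emph{mass} and denote its kernel by $M_n^0$. Let $G$ and $P$ be the images of $\tilde G$ and $\tilde P$ in $\varprojlim\Lambda_n$ and $\varprojlim M_n$. Then $P$ is a $G$-torsor.

Put $T=\tilde G^{\ab}/\text{torsion}=M_1^0$, and let $s$ be its rank. The elements of mass $1$ in $M_1$ form the $T$-torsor $P^{\ab}$ obtained from $\tilde P$ by pushout. The $I$-adic filtration of $M_n^0\otimes\Q$ is $\Gamma$-stable, and its graded pieces are quotients of $T^{\otimes j}\otimes\Q$ for $1\le j\le n$.

If $s\le1$, then $\Lambda_n\otimes\Q$ is generated by one element. Hence $G$ is abelian and torsion free, so that $G=T$ and $P=P^{\ab}$. If $\tilde G$ is free, then $\Z_p[[\tilde G]]$ is a ring of noncommutative power series \cite[I.1.5]{S1}, so that $G=\tilde G$ and $P=\tilde P$.

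We regard the elements of $\Pol_n:=\Hom(M_n,\Z_p)$ as continuous functions on $P$, and set $\Pol=\bigcup_n\Pol_n$.

\begin{lemma}\label{lemma-pol}
\begin{enumerate}
\item We have $\Pol_a\cdot\Pol_b\subset\Pol_{a+b}$, and $\binom fj\in\Pol_{nj}$ for $f\in\Pol_n$.
\item The map $\Z_p[[P]]\to\varprojlim M_n$ is an isomorphism.
\item An element of $\Z_p[[P]]$ of mass $1$ that is multiplicative on $\Pol$ belongs to $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in\tilde G$ set $(\Delta_uf)(c)=f(cu)-f(c)$. A continuous function $f:\tilde P\to\Z_p$ lies in $\Pol_n$ if and only if it is killed by all products of $n+1$ such operators. The first claim of (1) follows by induction from
$\Delta_u(fh)=\Delta_uf\cdot h+f\cdot\Delta_uh+\Delta_uf\cdot\Delta_uh$.
The second follows because $\binom fj$ has values in $\Z_p$ and $j!\binom fj\in\Pol_{nj}$.

The closure of $\Pol$ in $C(P,\Z_p)$ is a ring. By (1) and Mahler's theorem, it contains the characteristic function of $f^{-1}(U)$ for every $f\in\Pol$ and every compact open $U\subset\Z_p$. Since $\Pol$ separates the points of $P$, these sets generate the Boolean algebra of compact open subsets. So $\Pol$ is dense, and the map in (2) is injective. It is surjective by compactness. A measure as in (3) is multiplicative on $C(P,\Z_p)$. It takes only the values $0$ and $1$ on compact open sets, and is therefore a Dirac measure.
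\end{proof}

\begin{lemma}\label{lemma-sylow}
There is an element of mass $1$ in $\Z_p[[P]]^\Gamma$ if and only if an open subgroup of $\Gamma$ of index prime to $p$ fixes a point of $P$. For $s\le1$, this is equivalent to $P^\Gamma\neq\emptyset$.
\end{lemma}
\begin{proof}
Given such a point, we average over its $\Gamma$-orbit. Conversely, let $\mu$ be invariant of mass $1$. The action on $P$ factors through $G\rtimes\Aut(G)$, which has an open pro-$p$ subgroup. Hence some open subgroup $\Gamma'\subset\Gamma$ of index prime to $p$ acts through a pro-$p$ group. For every open characteristic $N\subset G$, the group $\Gamma'$ has a fixed point in $P/N$, since otherwise $p$ would divide the mass of $\mu$. By compactness it has one in $P$. If $s\le1$, the image of $\mu$ in $M_1$ is a $\Gamma$-fixed point of $P^{\ab}=P$.
\end{proof}

\subsection{}\label{weights}
For the rest of this section, we assume that $\Gamma$ is topologically generated by an element $\Fr$, and that no nonempty product of eigenvalues of $\Fr$ on $T$, repetitions allowed, is a root of unity. Then $\Fr^i-1$ is invertible on $M_n^0\otimes\Q$ for all $i\ge1$. Thus $M_n\otimes\Q$ contains exactly one element of mass $1$ that is fixed by some power of $\Fr$, namely
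$$
\mu_n=c-(\Fr-1)^{-1}(\Fr(c)-c),\qquad c\in P\text{ arbitrary},
$$
where the inverse is taken on $M_n^0\otimes\Q$. The $\mu_n$ are fixed by $\Fr$ and define a linear form $\mu:\Pol\to\Q_p$. Let $\delta_n\ge0$ be the least integer with $p^{\delta_n}\mu_n\in M_n$. In other words,
\begin{equation}\label{delta}
p^{\delta_n}=\text{the order of }\Fr(c)-c\text{ in the finite group }M_n^0/(\Fr-1)M_n^0.
\end{equation}
The sequence $(\delta_n)$ is nondecreasing. It does not change if $\Fr$ is replaced by a power.

\begin{proposition}\label{prop-delta}
\begin{enumerate}
\item The form $\mu$ is multiplicative.
\item All $\delta_n$ vanish if and only if $P^\Gamma\ne\emptyset$. This is the case if $s=0$, and also if $s=1$ and $\delta_1=0$.
\item If $\delta_n>0$, then $\delta_{nj}\ge j\delta_n+v_p(j!)$ for all $j\geq 1$.
\item If $s=1$ and $\delta_1>0$, then $\delta_n=n\delta_1+v_p(n!)$ for all $n$.
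\end{enumerate}
\end{proposition}
\begin{proof}
The bilinear forms $\mu(fh)$ and $\mu(f)\mu(h)$ on $\Pol_a\times\Pol_b$ are invariant elements of mass $1$ in $M_a\otimes M_b\otimes\Q$. They agree, because $1$ is not an eigenvalue of $\Fr$ on the part of mass $0$. This proves (1).

If all $\delta_n$ vanish, then $\mu\in P^\Gamma$ by (1) and Lemma~\ref{lemma-pol}. Conversely, a fixed point is equal to $\mu$ by uniqueness. For $s\le1$ and $\delta_1=0$, we have the fixed point $\mu_1\in P^{\ab}=P$. This proves (2).

For (3), choose $f\in\Pol_n$ with $v_p(\mu(f))=-\delta_n<0$. Then $\mu\bigl(\binom fj\bigr)=\binom{\mu(f)}j$ has valuation $-j\delta_n-v_p(j!)$. In the situation of (4), let $f:P\to\Z_p$ be an isomorphism of torsors under $T\cong\Z_p$. By Mahler's theorem, the $\binom fj$ with $j\le n$ are a basis of $\Pol_n$. So $v_p(\mu(f))=-\delta_1$, and the same computation gives $\delta_n$.
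\end{proof}

\section{Unipotent connections and $p$-covers}\label{s-connections}

\subsection{}\label{setup}
Let $k$ be a perfect field of characteristic $p$. We write $W=W(k)$, $\bar W=W(\bar k)$, $K=W[1/p]$ and $\Gamma=\Gal(\bar k/k)$, and we denote the Witt vector Frobenius by $\sigma$. Let $X$ be a smooth proper $W$-scheme with geometrically connected fibres, $X_0$ its special fibre, and $\hat X$ its $p$-adic completion. Let $D\subset X$ be a relative strict normal crossings divisor, possibly empty.

Locally there are coordinates $t_1,\dots,t_d$ with $D=\{t_1\cdots t_l=0\}$. For an integrable connection $\nabla$ with logarithmic poles along $D$, and a multi-index $J$, put
$$
\nabla^J=\prod_{i\le l}\ \prod_{0\le j<J_i}(\nabla_{t_i\partial_i}-j)\cdot\prod_{i>l}\nabla_{\partial_i}^{J_i}.
$$
By a \emph{connection} we mean a coherent $\OO_{\hat X}$-module with such a $\nabla$ that is quasi-nilpotent: for every local section $e$, the $\nabla^Je$ tend $p$-adically to $0$. Connections form an abelian category, which contains $\one=(\OO_{\hat X},d)$ and is closed under extensions.

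Following \cite{Ch}, let $\U_n$ be the category of connections that have a filtration with $n+1$ graded pieces, each a finite sum of copies of $\one$. The union $\U=\bigcup_n\U_n$ is closed under extensions and tensor products, and its objects are locally free.

\subsection{}\label{frobenius}
Connections are logarithmic crystals \cite[Theorem~6.2]{Ka}, so they can be pulled back by the absolute Frobenius. We denote this functor by $F$ and recall its description; for curves, see \cite[\S2]{Ch}. A \emph{Frobenius lift} on an open subset of $\hat X$ is a $\sigma$-linear lift $\phi$ of the absolute Frobenius such that $\phi^*t_i\in t_i^p(1+p\OO)$ for $i\le l$. On this subset $FE=\phi^*E$. For two lifts $\phi,\phi'$ the gluing map is
\begin{equation}\label{gluing}
\phi^*e\longmapsto\sum_J\frac{z^J}{J!}\,\phi'^*(\nabla^Je),
\end{equation}
where $z_i=\phi^*t_i/\phi'^*t_i-1$ for $i\le l$, and $z_i=\phi^*t_i-\phi'^*t_i$ for $i>l$. All $z_i$ lie in $p\OO$.

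The functor $F$ is exact and commutes with tensor products. It preserves $\one$, and hence $\U_n$. Modulo $p$, the map \eqref{gluing} is the identity and $\phi^*$ kills logarithmic $1$-forms. Therefore, if $pE=0$, then $FE$ is the Frobenius pullback of the underlying $\OO$-module with its canonical connection.

\subsection{}
A \emph{$p$-cover} is a connected finite \'etale Galois cover $Y_0\to X_0\otimes\bar k$ whose degree is a power of $p$. It lifts uniquely to an \'etale cover $Y$ of $\hat X_{\bar W}$, for which we use the same name. The definitions above apply to $Y$, and $F$ commutes with pullback to $Y$. Since $Y_0$ is smooth, proper and connected, we have $H^0(Y,\OO/p^m)=\bar W/p^m$. Any finitely many $\Z/p$-covers of $Y$ split over a single $p$-cover $Y'\to Y$.

\begin{lemma}\label{lemma-kill}
Let $Y$ be a $p$-cover and $\xi\in\Ext^1_Y(\one,\one/p^m)$, computed in the category of connections on $Y$. There are $N\ge0$ and a $p$-cover $Y'\to Y$ on which $F^N\xi$ vanishes.
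\end{lemma}
\begin{proof}
Let $m=1$. Then $\xi$ is the pullback of an extension of $\one/p$ by $\one/p$. If the latter splits as an extension of $\OO$-modules, then $F\xi=0$ by Section~\ref{frobenius}. So it suffices to kill a class in $H^1(Y_0,\OO)$. This space is the direct sum of a part on which Frobenius is nilpotent and of $H^1_{\text{\'et}}(Y_0,\F_p)\otimes\bar k$. The second summand vanishes on a $p$-cover.

For $m>1$ we use the exact sequence
$$
\Ext^1_Y(\one,\one/p^{m-1})\longrightarrow\Ext^1_Y(\one,\one/p^m)\longrightarrow\Ext^1_Y(\one,\one/p),
$$
which is compatible with $F$ and with pullback. By the case $m=1$, we may assume that $\xi$ comes from the group on the left. We conclude by induction.
\end{proof}

\begin{proposition}\label{trivialization}
Let $E\in\U$ and $m\ge1$. There is a $p$-cover on which $F^NE/p^m$ is isomorphic to a sum of copies of $\one/p^m$ for all large $N$.
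\end{proposition}
\begin{proof}
The property of being such a sum is preserved by $F$ and by pullback. We argue by induction on the rank, and write $0\to E'\to E\to\one\to0$ with $E'\in\U$. After applying a power of $F$ and passing to a $p$-cover $Y$, we may assume $E'/p^m\cong(\one/p^m)^r$. The extension $E/p^mE'$ of $\one$ by $E'/p^m$ is then given by $r$ classes in $\Ext^1_Y(\one,\one/p^m)$. By Lemma~\ref{lemma-kill} we may assume that they vanish. Then $E/p^m\cong(\one/p^m)^{r+1}$.
\end{proof}

\section{Fibre functors and transport along \'etale paths}\label{s-transport}

\begin{definition}
A \emph{base point} is a pair $x=(a,\phi)$, where $a\in X(W)$ and $\phi$ is a Frobenius lift near the reduction $x_0\in X(k)$ of $a$, such that $\phi\circ a=a\circ\sigma$. We set $\omega_x(E)=a^*E$, and denote by
$$
\eta_x:\omega_x(E)\longrightarrow\omega_x(FE)
$$
the $\sigma$-linear bijection induced by $e\mapsto\phi^*e$. For two base points, a natural transformation $h:\omega_x\to\omega_y$ is \emph{$F$-invariant} if $h_{FE}\circ\eta_x=\eta_y\circ h_E$ for all $E$. We write $\Hom(x,y)$ for the $\Z_p$-module of $W$-linear $F$-invariant transformations on $\U$.
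\end{definition}

There is a base point over every $x_0\in X(k)$: choose coordinates vanishing at $x_0$, let $a$ be their common zero, and set $\phi^*t_i=t_i^p$. If $x_0\notin D$, then $\eta_x$ does not depend on $\phi$, by \eqref{gluing}. If $x_0\in D$, we get the tangential base point $\partial_1+\dots+\partial_l$. For curves, these are the $F$-fibre functors of \cite[\S3.1, \S3.3]{Ch}. The other tangent vectors allowed there give nothing new. They are joined to $\partial_1$ by the integral $F$-invariant path $\exp(\lambda\operatorname{Res}\nabla)$, for some $\lambda\in pW$.

\begin{remark}\label{bad}
In \cite[\S3.2]{Ch}, points that reduce into $D$ without lying on $D$ are also admitted. We have to exclude them, because Coleman continuation to such a point is not integral even on $\PP^1$. Take $D=\{0,1,\infty\}$ and $p$ odd. The continuation of the polylogarithm connection from a tangential base point at $0$ to the point $p$ has the matrix coefficient $\mathrm{Li}_{p+1}(p)=\sum_{j\ge1}p^j/j^{p+1}$. The term $j=p$ has valuation $-1$, and all other terms are integral.
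\end{remark}

\subsection{Transport modulo $p^m$}\label{transport}
Fix base points $x,y$. Let $\tilde G$ be the maximal pro-$p$ quotient of $\pi_1(X_0\otimes\bar k,x_0)$, and let $\tilde P$ be the $\tilde G$-torsor of paths from $x_0$ to $y_0$. An element $c\in\tilde P$ is a compatible system of bijections from the fibres of the $p$-covers over $x_0$ to their fibres over $y_0$. As $X_0$ is proper, $\tilde G$ is finitely generated. The group $\Gamma$ acts on $\tilde G$ and $\tilde P$, and we use the notation of Section~\ref{torsors}. We put $\bar\omega_x=\omega_x\otimes_W\bar W$, and extend $\eta_x$ to it $\sigma$-linearly.

Call a connection $E$ \emph{\'etale modulo $p^m$} if it is isomorphic to a sum of copies of $\one/p^m$ on some $p$-cover $Y$. Let $V$ be its module of horizontal sections on $Y$. Choose a point $x'$ of $Y_0$ over $x_0$. The points $x'$ and $c(x')$ lift uniquely to $\bar W$-points of $Y$ over $x$ and $y$. Evaluation at these points gives
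$$
T_c:\bar\omega_x(E)\xleftarrow{\ \cong\ }V\xrightarrow{\ \cong\ }\bar\omega_y(E).
$$
This map is independent of $x'$ and $Y$, because $c$ commutes with all maps between covers. It has the following properties.
\begin{enumerate}
\item[(a)] It is locally constant in $c$. It is compatible with horizontal maps, tensor products, reduction modulo smaller powers of $p$, composition of paths, and the action of $\Gamma$.
\item[(b)] The connection $FE$ is \'etale modulo $p^m$, and $T_c\circ\eta_x=\eta_y\circ T_c$.
\item[(c)] Let $E'$ be \'etale modulo $p^m$ too. A $\bar W$-linear map $\bar\omega_x(E)\to\bar\omega_x(E')$ that commutes with $\Gamma$ and with all $T_u$, $u\in\tilde G$, comes from a horizontal map $E\to E'$.
\end{enumerate}
Property (a) is clear from the construction. For (b), the Frobenius lift belonging to $x=(a,\phi)$ extends uniquely to the preimage of its domain in $Y$. By \'etaleness it satisfies $\phi\circ a'=a'\circ\sigma$ at every point $a'$ over $a$. So, for $v\in V$, the horizontal section $F(v)$ of $FE$ takes the value $\eta_x(v(a'))$ at $a'$. The same holds over $y$. For (c), the given map defines a map between the horizontal sections on a common $p$-cover, which commutes with the covering group. It descends to $\hat X_{\bar W}$, and then to $\hat X$ by $\Gamma$-invariance.

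\subsection{Transport for unipotent connections}\label{tau}
For $c\in\tilde P$ and $E\in\U$, we define a $\bar W$-linear map $\tau(c):\bar\omega_x(E)\to\bar\omega_y(E)$ by
$$
\tau(c)\equiv\eta_y^{-N}\circ T_c\circ\eta_x^N\pmod{p^m}\qquad\text{for all }m.
$$
Here $N$ is so large that $F^NE/p^m$ is \'etale modulo $p^m$ (Proposition~\ref{trivialization}), and $T_c$ is the transport for that connection. By (b), the right hand side is independent of $N$. By (a), we obtain a tensor isomorphism $\tau(c):\bar\omega_x\to\bar\omega_y$ on $\U$. Comparing $N$ with $N+1$ shows that $\tau(c)$ is $F$-invariant.

The map $c\mapsto\tau(c)$ is continuous, $\Gamma$-equivariant and compatible with composition. We extend it linearly to $\Z_p[[\tilde P]]$. For a loop $u$, the map $\tau(u)$ is the identity on $\one$. Hence $I^{n+1}$ acts by zero on $\bar\omega_x(E)$ for $E\in\U_n$. The fibres are torsion free, so we get $\Gamma$-equivariant maps
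\begin{equation}\label{tau-n}
\tau:M_n\longrightarrow\{F\text{-invariant transformations }\bar\omega_x\to\bar\omega_y\text{ on }\U_n\}.
\end{equation}
The image of a $\Gamma$-invariant element is defined over $W$.

\subsection{Unit root connections}\label{unit-root}
The group $\pi_1(X_0,x_0)=\pi_1(X_0\otimes\bar k,x_0)\rtimes\Gamma$ acts on $\Lambda_n$, the first factor by left multiplication. This defines a lisse $\Z_p$-sheaf $L_n$ on $X_0$. Its geometric stalk at $y_0$ is $M_n$, and a path $c$ acts by $\lambda\mapsto c\lambda$. \'Etale descent, as in Katz's construction of unit root crystals \cite[\S4.1]{Kz}, yields a connection without poles
$$
E_n=\varprojlim_m\,(L_n\otimes\OO/p^m,\ 1\otimes d).
$$
It comes with an isomorphism $FE_n\cong E_n$, given \'etale locally modulo $p^m$ by $\phi^*(\lambda\otimes1)\mapsto\lambda\otimes1$. The saturations of the powers of $I$ filter $L_n$ with $n+1$ torsion free graded pieces that come from $\operatorname{Spec}k$. By Hilbert's Theorem 90, the connection attached to such a piece is a sum of copies of $\one$. Thus $E_n\in\U_n$.

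We have $\bar\omega_x(E_n)=\Lambda_n\otimes\bar W$ and $\bar\omega_y(E_n)=M_n\otimes\bar W$, with the diagonal action of $\Gamma$. In particular, there is an element $1\in\omega_x(E_n)$. Under $FE_n\cong E_n$, the maps $\eta_x$ and $\eta_y$ become $1\otimes\sigma$. Since $E_n/p^m$ is already \'etale, we may take $N=0$ in the definition of $\tau$, and find
\begin{equation}\label{evaluation}
\tau(\nu)_{E_n}(1)=\nu\otimes1\qquad\text{for all }\nu\in M_n.
\end{equation}

\section{Proof of the main theorems}\label{s-main}

We keep the notation of Sections~\ref{setup} and~\ref{transport}.

\begin{thm}\label{thm-measures}
Let $k$ be a perfect field, and let $x,y$ be base points. Then $\tau$ induces an isomorphism
$$
\Z_p[[P]]^\Gamma\xrightarrow{\ \cong\ }\Hom(x,y).
$$
The tensor isomorphisms in $\Hom(x,y)$ correspond to the points of $P^\Gamma$.
\end{thm}
\begin{proof}
The map exists by \eqref{tau-n} and Lemma~\ref{lemma-pol}(2). Let $h\in\Hom(x,y)$. The element $h_{E_n}(1)\in M_n\otimes\bar W$ is fixed by $1\otimes\sigma$ and by $\Gamma$, so it lies in $M_n^\Gamma$. These elements are compatible under $E_{n+1}\to E_n$. We obtain a map $\Hom(x,y)\to\Z_p[[P]]^\Gamma$, which is left inverse to $\tau$ by \eqref{evaluation}. We have to show that it is injective.

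Suppose $h_{E_n}(1)=0$ for all $n$. Let $E\in\U_n$ and $m\ge1$; we claim that $h_E\equiv0$ modulo $p^m$. Since $h$ is $F$-invariant, we may replace $E$ by $F^NE$ and assume that $E/p^m$ is \'etale. Let $v\in\omega_x(E)$. By property (c) of Section~\ref{transport}, the map
$$
\Lambda_n\otimes\bar W/p^m\longrightarrow\bar\omega_x(E)/p^m,\qquad\lambda\otimes1\mapsto\tau(\lambda)v,
$$
comes from a horizontal map $f:E_n\to E/p^m$. The fibre product $E'=E_n\times_{E/p^m}E$ fits into an exact sequence
$$
0\longrightarrow p^mE\longrightarrow E'\longrightarrow E_n\longrightarrow0.
$$
As $p^mE\cong E$, we have $E'\in\U$. Choose $w\in\omega_x(E')$ over $1\in\omega_x(E_n)$. Its image in $\omega_x(E)$ is congruent to $f(1)=v$ modulo $p^m$. The element $h_{E'}(w)$ maps to $h_{E_n}(1)=0$, so it comes from $\omega_y(p^mE)$. Projecting to $E$ gives $h_E(v)\in p^m\omega_y(E)$, as claimed.

Points of $P^\Gamma$ give tensor isomorphisms by Section~\ref{tau}. Conversely, suppose $\tau(\nu)$ is a tensor isomorphism. Then $\nu$ has mass $1$. For $f_1\in\Pol_a$ and $f_2\in\Pol_b$, we have
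$$
\nu(f_1f_2)=(f_1\otimes f_2)\bigl(\tau(\nu)_{E_a\otimes E_b}(1\otimes1)\bigr)=\nu(f_1)\nu(f_2).
$$
Here the first equality holds for points of $P$, and hence for all measures. By Lemma~\ref{lemma-pol}(3), $\nu\in P$.
\end{proof}

In particular, $\Hom(x,y)$ does not depend on $D$. For curves this is \cite[Theorem~4.2]{Ch}.

\subsection{}\label{albanese}
Let $A$ be the Albanese variety of $X_0$. We regard $y_0-x_0$ as a point of $A(k)$. The Albanese map identifies $T$ with the Tate module $\varprojlim A(\bar k)[p^m]$; see \cite[Lemma~5]{KzL}. So $s$ is the $p$-rank of $A$. By functoriality of paths,
$$
P^{\ab}=\varprojlim_m\,\{b\in A(\bar k)\mid p^mb=y_0-x_0\}.
$$

\begin{corollary}\label{cor-perfect}
There is an isomorphism in $\Hom(x,y)$ inducing the identity on $\one$ if and only if $\Gal(\bar k/k')$ fixes a point of $P$ for some finite extension $k'/k$ of degree prime to $p$. This always holds for $s=0$. For $s=1$, it holds if and only if $y_0-x_0\in\bigcap_mp^mA(k)$.
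\end{corollary}
\begin{proof}
The transformation $\tau(\nu)$ acts on $\one$ by the mass of $\nu$. If the mass is $1$, then $\tau(\nu)$ is an isomorphism by unipotence. Now apply Theorem~\ref{thm-measures} and Lemma~\ref{lemma-sylow}. For $s\le1$ we have $P=P^{\ab}$. This is an inverse limit of finite $\Gamma$-sets, so it has a fixed point if and only if each of them does.
\end{proof}

\subsection{}\label{besser}
From now on $k=\F_q$, with $q=p^f$, and $\Fr\in\Gamma$ is the $q$-th power map. The eigenvalues of $\Fr$ on $T$ are roots of the Frobenius polynomial of $A$. They have complex absolute value $\sqrt q$, so Section~\ref{weights} applies. By Lang's theorem, the Kummer map is an isomorphism $A(k)\otimes\Z_p\cong H^1(\Gamma,T)=T/(\Fr-1)T$. It sends $y_0-x_0$ to the class of $P^{\ab}$. Hence
\begin{equation}\label{delta-one}
\delta_1=v_p\bigl(\text{order of }y_0-x_0\text{ in }A(k)\bigr).
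\end{equation}

The category $\U\otimes\Q$ is that of unipotent logarithmic connections on $X_K$. The \emph{Frobenius invariant path} $\gamma_{y,x}$ is the unique tensor isomorphism $\omega_x\otimes K\to\omega_y\otimes K$ that is compatible with $\eta_x^f$ and $\eta_y^f$; see \cite{B,V}, and \cite{BF} for tangential base points. We only need its uniqueness, which holds for the following reason. Two such isomorphisms differ by a Frobenius fixed point of the pro-unipotent group $\Aut^\otimes(\omega_x\otimes K)$. The lower central quotients of this group are quotients of positive tensor powers of $H^1_{\rm dR}(X_K\setminus D_K)^\vee$, and so they have negative weights.

The matrix coefficients of $\gamma_{y,x}$ are the iterated Coleman integrals from $x$ to $y$. We call $\gamma_{y,x}$ \emph{integral} if it maps $\omega_x(E)$ into $\omega_y(E)$ for all $E\in\U$.

\begin{thm}\label{thm-main}
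Let $k$ be finite, let $(X,D)$ be as in Section~\ref{setup}, and let $x,y$ be base points. For every $n\ge0$, the number $\delta_n$ of \eqref{delta} is the least integer $\delta$ such that
$$
p^{\delta}\gamma_{y,x}(\omega_x(E))\subset\omega_y(E)\qquad\text{for all }E\in\U_n.
$$
Let $s$ be the $p$-rank of $A$, and let $p^a$ exactly divide the order of $y_0-x_0\in A(k)$. Then $\delta_1=a$, and the following holds.
\begin{enumerate}
\item The path $\gamma_{y,x}$ is integral if and only if $\Gamma$ fixes a point of $P$.
\item If $\delta_n>0$, then $\delta_{nj}\ge j\delta_n+v_p(j!)$ for all $j\geq 1$.
\item If $s=0$, then $\gamma_{y,x}$ is integral.
\item If $s=1$, then $\gamma_{y,x}$ is integral for $a=0$, and $\delta_n=an+v_p(n!)$ for $a>0$.
\end{enumerate}
\end{thm}
\begin{proof}
The elements $\mu_n\in(M_n\otimes\Q)^\Gamma$ define, by \eqref{tau-n}, an $F$-invariant transformation $\tau(\mu):\omega_x\otimes K\to\omega_y\otimes K$. It is the identity on $\one$. For $E\in\U_n$, the matrix coefficients of $c\mapsto\tau(c)_E$ lie in $\Pol_n\otimes\bar W$, and those of $\tau(\mu)_E$ are obtained by applying $\mu$ to them. Since each $\tau(c)$ respects tensor products and $\mu$ is multiplicative, $\tau(\mu)$ is a tensor isomorphism. Therefore
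$$
\gamma_{y,x}=\tau(\mu).
$$
If $p^\delta\mu_n\in M_n$, then $p^\delta\gamma_{y,x}$ is integral on $\U_n$ by \eqref{tau-n}. Conversely, if $p^\delta\gamma_{y,x}$ is integral on $E_n$, then $p^\delta\mu_n\otimes1\in M_n\otimes\bar W$ by \eqref{evaluation}, and so $p^\delta\mu_n\in M_n$. This proves the first assertion. The others follow from \eqref{delta-one} and Proposition~\ref{prop-delta}.
\end{proof}

\begin{remark}
Part (3) has a converse. The points $y_0-x_0$, with $y_0\in X(\bar k)$, generate $A(\bar k)$. If $s>0$, one of them has order divisible by $p$. So the paths between all base points over all finite extensions of $k$ are integral if and only if $s=0$.
\end{remark}

\section{Application to iterated integrals of logarithmic forms}\label{s-forms}

\subsection{}
Let $p^{[r]}\subset W$ be the ideal generated by the $p^j/j!$ with $j\ge r$. These ideals decrease with $r$, and $p^{[i]}p^{[j]}\subset p^{[i+j]}$.

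Let $V=V_0\oplus\dots\oplus V_r$ be a graded free $W$-module of finite rank. Let $\alpha\in H^0(X,\Omega^1_{X/W}(\log D))\otimes\operatorname{End}(V)$ be homogeneous of degree $1$, and assume that $\nabla=d-\alpha$ is integrable. Then $E=(\OO_{\hat X}\otimes V,\nabla)$ is an object of $\U_r$, with $\omega_x(E)=\omega_y(E)=V$. The next proof uses the divided power lattice that Chatzistamatiou introduced for the projective line \cite[Theorem~5.3]{Ch}.

\begin{thm}\label{thm-pd}
We have $\gamma_{y,x}(V_0)\subset p^{-\delta_r}\bigoplus_{j=0}^rp^{[j]}V_j$.
\end{thm}
\begin{proof}
On an open set with a Frobenius lift $\phi$, put
$$
E'=\bigoplus_jp^{[j]}\phi^*(\OO\otimes V_j)\subset\phi^*E.
$$
This submodule is stable under the connection, because $p$ divides $\phi^*\alpha$. In \eqref{gluing} we have $z^J/J!\in p^{[|J|]}\OO$, and $\nabla^J$ maps $\OO\otimes V_j$ into $\OO\otimes(V_j\oplus\dots\oplus V_{j+|J|})$. So $E'$ is independent of $\phi$, and we get a subconnection $E'\subset FE$. It has a filtration with graded pieces $p^{[j]}F(\one\otimes V_j)$, and thus $E'\in\U_r$.

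Computing with the lift that belongs to $x$, we see that the image of $\omega_x(E')$ in $\omega_x(FE)$ is $\eta_x(\bigoplus_jp^{[j]}V_j)$. The same holds for $y$. For $v\in V_0$, the element $\eta_x(v)$ therefore comes from $\omega_x(E')$. By Theorem~\ref{thm-main}, applied to $E'$, the element
$$
\eta_y\bigl(p^{\delta_r}\gamma_{y,x}(v)\bigr)=p^{\delta_r}\gamma_{y,x}(\eta_x(v))
$$
comes from $\omega_y(E')$. This is the assertion.
\end{proof}

\begin{corollary}\label{cor-pd}
Let $X$ be a curve, and let $\alpha_1,\dots,\alpha_r\in H^0(X,\Omega^1_{X/W}(\log D))$. Then
$$
\int_x^y\alpha_r\circ\dots\circ\alpha_1\in p^{-\delta_r}p^{[r]}.
$$
In particular, the integral lies in $p^{[r]}$ if $X_0$ has $p$-rank zero, or if $X_0$ has $p$-rank one and $y_0-x_0$ has order prime to $p$.
\end{corollary}
\begin{proof}
Take $V_j=We_j$ and $\alpha(e_{j-1})=\alpha_je_j$. The integral is the coefficient of $e_r$ in $\gamma_{y,x}(e_0)$.
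\end{proof}

For $\PP^1\setminus\{0,1,\infty\}$, this recovers the bound $\zeta_p(k_1,\dots,k_m)\in p^{[k_1+\dots+k_m]}$ of \cite{Ch,A}. The same divisibility now holds, for instance, on every lift of a curve $w^p-w=h(t)$, with $h$ a polynomial of degree prime to $p$. These curves have $p$-rank zero and arbitrarily large genus.

\section{Application to curves of higher $p$-rank}\label{s-curves}

\subsection{}\label{covers}
Let $X$ be a curve of genus $g$ over $W(\F_q)$. By a theorem of Shafarevich, $\tilde G$ is a free pro-$p$ group of rank $s$ (see \cite[\S1]{Cr}). Hence $G=\tilde G$ and $P=\tilde P$.

We say that $x_0,y_0\in X(\bar k)$ are \emph{linked} if $\gamma_{y,x}$ is integral, where $x,y$ are base points over them, defined over a finite extension of $k$. By Theorem~\ref{thm-main} and Section~\ref{weights}, this depends neither on the choices nor on $D$.

Let $x_0\in X(k)$. For an open $\Fr$-stable subgroup $N\subset G$, the $\pi_1(X_0,x_0)$-set $G/N$ defines a geometrically connected \'etale cover $Y_N\to X_0$ over $k$. It has a rational point $x_N$ over $x_0$, and its geometric fibre over $y_0$ is $P/N$.

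A condition like the following one is used by Bresciani for curves over $p$-adic fields \cite[\S10]{Br}.

\begin{thm}\label{thm-covers}
The points $x_0$ and $y_0$ are linked if and only if every $p$-cover has points $x'$ over $x_0$ and $y'$ over $y_0$ such that $y'-x'$ has order prime to $p$ in its Jacobian.
\end{thm}
\begin{proof}
We may assume $x_0,y_0\in X(k)$. Let $N_0=G$, and let $N_{i+1}$ be the Frattini subgroup of $N_i$. Denote by $N_i'\subset N_{i+1}$ the closed commutator subgroup of $N_i$. Let $S_i\subset P/N_i$ be the set of those points $y'$ over $y_0$ for which $y'-x_{N_i}$ has order prime to $p$. Pushing forward divisors shows that $S_{i+1}$ maps to $S_i$. The $Y_{N_i}\otimes\bar k$ are Galois and cofinal among the $p$-covers. So the condition of the theorem says that all $S_i$ are nonempty. Equivalently, there is $c\in P$ with $cN_i\in S_i$ for all $i$.

The set $cN_i/N_i'$ is the torsor $P^{\ab}$ for the curve $Y_{N_i}$ and its points $x_{N_i}$ and $cN_i$. By Section~\ref{weights}, it contains at most one point that is periodic under $\Fr$. By \eqref{delta-one}, it contains one if and only if $cN_i\in S_i$. In particular, a fixed path $c$ satisfies $cN_i\in S_i$ for all $i$.

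Conversely, suppose $cN_i\in S_i$ for all $i$, and let $b_i\in cN_i/N_i'$ be the periodic point. By uniqueness, $b_{i+1}$ maps to $b_i$. Hence the image of $b_i$ in $P/N_{i+1}$ is $cN_{i+1}$. If $\Fr$ fixes $cN_i$, then it fixes $b_i$, again by uniqueness, and so it fixes $cN_{i+1}$. By induction $\Fr$ fixes $c$, and Theorem~\ref{thm-main} applies.
\end{proof}

To bound the number of linked points, we make them split in an infinite tower. The use of the Golod--Shafarevich inequality to construct such towers of curves goes back to Serre \cite{S2}. The estimate for the number of split points is that of Ihara \cite{I} and of Drinfeld and Vl\u{a}du\c{t} \cite{DV}.

\begin{lemma}\label{lemma-GS}
Let $G$ be a free pro-$p$ group of finite rank $s\ge2$. There is an open characteristic subgroup $H\subset G$ such that, for every automorphism $\psi$ of $G$, the largest quotient of $H$ on which $\psi$ acts trivially is infinite.
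\end{lemma}
\begin{proof}
Let $\mathfrak m$ be the augmentation ideal of $\F_p[[G]]$, and put $G_j=G\cap(1+\mathfrak m^j)$ and $V=\mathfrak m/\mathfrak m^2$. The map $u\mapsto u-1$ embeds $G_j/G_{j+1}$ into $\mathfrak m^j/\mathfrak m^{j+1}=V^{\otimes j}$. It sends commutators to brackets, so the image contains the space $\mathcal L_j$ of Lie polynomials of degree $j$. Set
$$
e=\#\mathrm{GL}_s(\F_p),\qquad j=e(4e+1),\qquad H=G_j.
$$

On $V$ we write $\psi=\psi_1\psi_2$, with commuting factors of order prime to $p$ and of $p$-power order, respectively. Choose independent eigenvectors $v_1,v_2\in V\otimes\bar\F_p$ of $\psi_1$. The elements
$$
\ad(v_1)^{ie-1}\ad(v_2)^{j-ie}(v_1)\in\mathcal L_j\otimes\bar\F_p,\qquad1\le i\le4e,
$$
have distinct bidegrees, and the word $v_1^{ie}v_2^{j-ie}$ occurs in the $i$-th one with coefficient $\pm1$. So they are linearly independent. They are fixed by $\psi_1$, because $\psi_1^e=1$. The order of $\psi_2$ divides $e$, so its Jordan blocks on $\mathcal L_j^{\psi_1}$ have size at most $e$. Thus the invariants of $\psi$ in $G_j/G_{j+1}$ have dimension at least $4$, and the same is true of the coinvariants.

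The group $H$ is free, say on $h_1,\dots,h_R$. The quotient $Q$ in question is defined by the $R$ relations $\psi(h_i)=h_i$. Hence its minimal numbers $d$ of generators and $r$ of relations satisfy $r\le d$. We have just shown that $d\ge4$, so $r\le d^2/4$. By the theorem of Golod and Shafarevich, a nontrivial finite $p$-group has $r>d^2/4$ \cite[I, Appendix~2]{S1}. Therefore $Q$ is infinite.
\end{proof}

\begin{thm}\label{thm-rare}
Suppose that $X_0$ has $p$-rank $s\ge2$, and let $x_0\in X(\F_q)$. Let $B_n$ be the number of points of $X(\F_{q^n})$ that are linked to $x_0$. Then
$$
\sum_{n\ge1}B_n\,q^{-n/2}\le C\cdot(g-1),
$$
where $C$ depends only on $p$ and $s$. In particular, $B_1\le C(g-1)\sqrt q$ and $B_n=o(q^{n/2})$.
\end{thm}
\begin{proof}
Let $H$ be as in Lemma~\ref{lemma-GS}, and put $C=[G:H]$. There are $\Fr$-stable open normal subgroups $N\subset H$, of arbitrarily large index, such that $\Fr$ acts trivially on $H/N$. The curve $Y=Y_N$ has genus $g_Y=1+C(g-1)[H:N]$. If $y_0\in X(\F_{q^n})$ is linked to $x_0$, then $\Fr^n$ fixes a path $c$ from $x_0$ to $y_0$. It then fixes every point of $cH/N\subset P/N$. Hence
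$$
\#Y(\F_{q^n})\ge[H:N]\cdot B_n.
$$

By Weil's theorem there are real numbers $\theta_1,\dots,\theta_{g_Y}$ with
$$
q^{-n/2}\,\#Y(\F_{q^n})=q^{n/2}+q^{-n/2}-2\sum_i\cos n\theta_i.
$$
For $L\geq 1$, the Fej\'er kernel $1+2\sum_{n=1}^{L}(1-n/L)\cos n\theta$ is nonnegative. Therefore
$$
[H:N]\sum_{n=1}^L\Bigl(1-\frac nL\Bigr)B_nq^{-n/2}\le g_Y+\sum_{n=1}^L\bigl(q^{n/2}+q^{-n/2}\bigr).
$$
We divide by $[H:N]$, and let first $[H:N]$ and then $L$ tend to infinity.
\end{proof}

\begin{corollary}\label{cor-level}
Suppose $s\ge2$. Let $x$ be a base point and $r\ge1$. Over some finite extension of $k$, there is a base point $y$ with $y_0\notin D$ such that $\gamma_{y,x}$ is integral on $\U_r$ but not on $\U$. For this $y$, the order of $y_0-x_0$ is prime to $p$.
\end{corollary}
\begin{proof}
Let $\Lambda^0$ be the augmentation ideal of $\Lambda_r$, and choose $b\geq 0$ with $p^b\Lambda^0\subset(\Fr-1)\Lambda^0$. Let $N$ be the kernel of $G\to(\Lambda_r/p^{b+1})^\times$. There are arbitrarily large $n$ such that $\Fr^n=\Fr$ on $\Lambda_r/p^{b+1}$. For such an $n$, let $y_0$ be in the image of $Y_N(\F_{q^n})\to X(\F_{q^n})$. Then there is a path $c\in P$ with $\Fr^n(c)=cu$ for some $u\in N$.

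Identify $M_r$ with $\Lambda_r$ by means of $c$. Then $\Fr^n$ acts on $M_r$ by $\Psi(\lambda)=u\Fr^n(\lambda)$, and
$$
(\Psi-\Fr)\Lambda^0\subset p^{b+1}\Lambda^0\subset p(\Fr-1)\Lambda^0.
$$
By Nakayama's lemma, $(\Psi-1)\Lambda^0=(\Fr-1)\Lambda^0$. This module contains $\Psi(1)-1=u-1$. So $\delta_r=0$ by \eqref{delta}, applied over $\F_{q^n}$.

The number of these points $y_0$ is at least $\#Y_N(\F_{q^n})/[G:N]$, which is asymptotic to $q^n/[G:N]$. By Theorem~\ref{thm-rare}, for large $n$ one of them is neither in $D$ nor linked to $x_0$. The last assertion follows from $\delta_1=0$.
\end{proof}

\begin{example}
Distinct points can be linked when $s\ge2$. Let $p=3$, and let $X_0$ be the smooth projective curve of genus $3$ given by $u^2=t^3-t$, $v^2=t^2+1$. It is an \'etale double cover of the curve $Z$ given by $w^2=t^5-t$. The Cartier--Manin matrix of $Z$ is $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and the Prym variety is isogenous to the supersingular curve $u^2=t^3-t$. So both $X_0$ and $Z$ have $p$-rank $2$. The map between their geometric pro-$3$ fundamental groups is a surjection of free groups of equal rank, hence an isomorphism. If $x_0$ and $y_0$ have the same image in $Z$, then the trivial loop on $Z$ corresponds to a Galois fixed path from $x_0$ to $y_0$. Thus $(t,u,v)$ is linked to $(t,-u,-v)$.

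This construction is impossible for an ordinary curve of genus at least two. We do not know whether such a curve can have two distinct linked points.
\end{example}

\end{document}
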